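# The matching problem in glassy dynamics: heat flow across timescales and the selection of the aging function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic solution of the spherical $p$-spin model gives the effective temperature of the aging state. It gives neither the aging function $h(t)$ nor the time at which the fluctuation-dissipation theorem (FDT) breaks down. We determine both at positive temperature. The work has four parts: 1) two exact identities for the two-time equations, one of which is an energy balance between timescales; 2) their reduction on the plateau of the correlation function; 3) a variational formula for the heat conductance between slow and fast degrees of freedom; 4) a closed equation for the energy. Below the dynamical temperature $T_c$ aging is full, the FDT fails at time differences of order $t^{1/(1+a)}$, and the excess energy decays as $t^{-2a/(1+a)}$, where $a$ is the mode-coupling exponent. At $T_c$ there is subaging with exponent $(1+a)/(1+3a)\simeq0.638$. Above $T_c$ the equilibration time diverges with exponent $2.765$, one unit more than the relaxation time. The asymptotic results are derived by matched expansions, under scaling hypotheses that we state explicitly.

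## 1. Introduction

An aging glass behaves as if it had two temperatures. Its fast degrees of freedom are equilibrated with the bath, while the slow ones obey a quasi-fluctuation-dissipation theorem (QFDT) at a higher temperature. The model in which this picture is best understood is the spherical $p$-spin glass [1–3].

Even there the solution is incomplete. The equations of the aging regime are invariant under reparametrizations of time, so the correlation is known only in terms of an undetermined function $h(t)$. Crisanti and Ritort [1] list the selection of $h$, known as the *matching problem*, as open. It decides whether the relaxation time grows like the age $t$ (full aging) or like $t^\mu$ with $\mu<1$ (subaging).

Several steps have been taken. The quadratic case $p=2$, where the effective temperature is infinite, is exactly solvable [4]. For $p=3$ Kim and Latz [5] found numerically that the FDT fails on an intermediate timescale $\tau_p\ll t$, and that subaging slowly gives way to full aging. Andreanov and Lefèvre [6] wrote scaling equations for this regime. They expressed all exponents through the one in $\tau_p\sim t^\zeta$, and noted that full aging would mean $\zeta=1/(1+a)$. However, $\zeta$ dropped out of their equations. Their data favoured subaging, and they left the calculation of $\zeta$ as the main challenge. The role of the distance from the threshold energy is also discussed in [7]. Recent work has improved the numerical methods and treated the asymptotic states of mixed models [8], but to our knowledge $\zeta$ has not been derived.

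The closest analytical work concerns a stationary problem. Horner [9] matched the time regimes of a particle driven through a random potential, using local effective exponents. The combination $1+3a$ that appears below is already present in his analysis. In an aging system there is no drive to set the timescale, and one must find what replaces it.

We show that it is the release of energy by the slow degrees of freedom. This energy must cross every intermediate timescale to reach the bath, and the plateau is the bottleneck. For $p\ge3$ and $T>0$ the result is

$$
\dot E\simeq-A\,(E-E_{\rm th})^{1+\gamma}(E-E_{\rm eq}),\qquad
\tau_\alpha\propto(E-E_{\rm th})^{-\gamma},\qquad \gamma=\frac{1+a}{2a}. \tag{1}
$$

Here $E_{\rm th}$ is the threshold energy, $E_{\rm eq}$ the paramagnetic energy, $\tau_\alpha$ the relaxation time and $A>0$. Equation (1) holds at long times below $T_c$, and in the critical region on both sides of $T_c$.

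Section 2 gives the definitions and hypotheses. Section 3 is exact. Sections 4 and 5 contain the asymptotic analysis. A reader interested only in the consequences may go from section 2 to sections 6 and 7.

## 2. Basic definitions and concepts

### 2.1. The model and its two-timescale solution

Let $f(C)=C^p/2$ and $\beta=1/T$. After a quench from a random configuration, and for infinitely many spins, the correlation and response obey, for $t>s$ [2, 3, 10],

$$
\begin{aligned}
[\partial_t+z(t)]\,C(t,s)&=\int_0^t f''(C(t,u))R(t,u)C(s,u)\,du+\int_0^s f'(C(t,u))R(s,u)\,du,\\
[\partial_t+z(t)]\,R(t,s)&=\int_s^t f''(C(t,u))R(t,u)R(u,s)\,du .
\end{aligned}\tag{2}
$$

At equal times $C(t,t)=R(t,t^-)=1$. For $t<s$ the first equation has the additional term $2TR(s,t)$ on the right. The energy density and the spherical multiplier are

$$
E(t)=-\int_0^t f'(C)R\,du,\qquad z(t)=T+\int_0^t[Cf''(C)+f'(C)]R\,du=T-pE(t), \tag{3}
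$$

where the integrands are evaluated at $(t,u)$. The integrated response is $\chi(t,s)=\int_s^tR(t,u)\,du$. The fluctuation-dissipation ratio (FDR) is $X(t,s)=TR/\partial_sC$.

We recall the known solution [2, 11]. The plateau $q$ is the larger root of the marginality condition, and it fixes the FDR $X_0$ of the aging regime:

$$
(1-q)^2f''(q)=T^2,\qquad X_0=\frac{(p-2)(1-q)}{q}=\frac{(1-q)^3f'''(q)}{T^2}. \tag{4}
$$

One has $X_0<1$ below $T_c$ and $X_0=1$ at $T_c$. For $T\le T_c$ the energy tends to

$$
E_{\rm th}=E_{\rm eq}+\beta(1-X_0)f(q),\qquad E_{\rm eq}=-\beta f(1). \tag{5}
$$

Equations (4) and (5) also define $q$, $X_0$ and $E_{\rm th}$ slightly above $T_c$. We write $\Delta=E-E_{\rm th}$.

For finite $\tau=t-s$ the FDT holds, and $C\simeq q+c\,\tau^{-a}$ at large $\tau$, with

$$
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{X_0}{2},\qquad 0<a<\tfrac12 . \tag{6}
$$

In the aging regime

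$$
C(t,s)=q\,\frac{h(s)}{h(t)},\qquad TR=X\,\partial_sC , \tag{7}
$$

and we define $\tau_\alpha=h/\dot h$. At fixed $T<T_c$, $X$ tends to $X_0$. We keep separate symbols because the difference matters near $T_c$.

### 2.2. The plateau regime

Define $\tau_p(t)$ by $C(t,t-\tau_p)=q$, and put $\delta=\tau_p^{-a}$. We make three hypotheses.

**(H1)** The solution approaches the form of section 2.1 for some $h$. The time $\tau_p$ diverges, but remains much shorter than the time $t_*$ over which $\tau_p$ and $\Delta$ change appreciably.

**(H2)** The two regimes are joined, for $1\ll\tau\ll\tau_\alpha$, by a scaling form

$$
C\simeq q+\delta\,g(x),\qquad T\chi\simeq1-q-\delta\,k(x),\qquad x=\tau/\tau_p . \tag{8}
$$

Matching requires

$$
g\simeq k\simeq c\,x^{-a}\quad(x\to0),\qquad g\simeq-Bx,\quad k\simeq-XBx\quad(x\to\infty). \tag{9}
$$

As usual in matched expansions, we take the forms in adjacent regimes to overlap and to be differentiable. The limits (9) are approached as powers of $x$ or faster. The power spectrum of $g$, which is necessarily non-negative, has no zeros.

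**(H3)** Up to and including the plateau regime, $0\le TR\le\partial_sC$.

The form (8) was tested numerically in [6]. Unlike that work, we do not assume that $\tau_p$ is a power of $t$. Comparison of (9) with the expansion of (7) gives

$$
\tau_\alpha=\frac{q\,\tau_p}{B\,\delta}=\frac qB\,\delta^{-2\gamma}. \tag{10}
$$

The task is to find $\delta(t)$.

## 3. Two exact identities

Both identities involve

$$
\Omega(C_1,C_2)=f'(C_2)-f'(C_1)-f''(C_1)(C_2-C_1), \tag{11}
$$

which is of second order in $C_2-C_1$. They remove the large terms of (2) before any approximation is made.

### 3.1. The distance from marginality

Regard $R$ as a causal integral operator, and let $\chi_0=\beta(1-q)$, so that $\chi_0^2f''(q)=1$. The response equation reads $R^{-1}=\partial_t+z-f''(C)R$, where the last product is pointwise. Hence

$$
(R-\chi_0)^2=\chi_0^2\,R\circ\Big\{\partial_t+z-\frac2{\chi_0}-[f''(C)-f''(q)]R\Big\}.
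$$

Apply both sides to a unit step at time $s$ and multiply by $T^2$. With $Y=1-q-T\chi$ this gives

$$
\begin{aligned}
Y(t,s)^2&+T\int_s^tR(t,u)\,[Y(t,s)-Y(u,s)]\,du\\
&=(1-q)^2\Big\{R(t,s)+\int_s^tR(t,u)\,[\beta N(u,s)-p\Delta(u)]\,du\Big\},
\end{aligned}\tag{12}
$$

where

$$
N(t,s)=\Omega(q,C(t,s))+\int_s^t[f''(C(t,u))-f''(q)]\,[\partial_uC(t,u)-TR(t,u)]\,du. \tag{13}
$$

We used $\partial_C\Omega(q,C)=f''(C)-f''(q)$, and the relation $2/\chi_0+\beta\Omega(q,1)=T-pE_{\rm th}$, which follows from (4) and (5).

### 3.2. The energy balance

Fix $t>s$ and write $C_1=C(t,u)$, $C_2=C(s,u)$. Subtract the equation for $\partial_sC(t,s)$ from that for $\partial_tC(t,s)$. The coefficient of $R(t,u)$ is

$$
f''(C_1)C_2-f'(C_2)=C_1f''(C_1)-f'(C_1)-\Omega(C_1,C_2).
$$

By (3), the first two terms on the right integrate against $R(t,u)$ to $z(t)-T+2E(t)$. Treating the coefficient of $R(s,u)$ in the same way, we obtain

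$$
(\partial_t-\partial_s)C+2TR=[\,2-p(1-C)\,]\,[E(t)-E(s)]+I[R], \tag{14}
$$

$$
I[R]=\int_0^sR(s,u)\,\Omega(C_2,C_1)\,du-\int_0^tR(t,u)\,\Omega(C_1,C_2)\,du . \tag{15}
$$

As a check, take $p=2$ and $T=0$, where $I=0$. The exact solution has $C\simeq1-3\tau^2/16t^2$ for $\tau\ll t$ and $E\simeq-1+3/8t$. Both sides of (14) then equal $-3\tau/4t^2$.

A response with constant FDR contributes almost nothing to $I$. To see this, note that $\Omega(C_1,C_2)\,dC_1-\Omega(C_2,C_1)\,dC_2$ is the differential of the antisymmetric function

$$
\Psi(C_1,C_2)=(C_1-C_2)[f'(C_1)+f'(C_2)]-2[f(C_1)-f(C_2)],
$$

which is of third order in $C_1-C_2$. Integrating $d\Psi$ over $0<u<s$ and over $s<u<t$ gives

$$
I[\partial_uC]=\Psi\big(C(t,0),C(s,0)\big)-\frac12\int_{u=s}^{u=t}\big[\Omega(C_1,C_2)\,dC_1+\Omega(C_2,C_1)\,dC_2\big]. \tag{16}
$$

The last integral vanishes if $C$ is stationary on $[s,t]$, because $u\to t+s-u$ then exchanges $C_1$ and $C_2$ and reverses the orientation.

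## 4. The equations of the plateau regime

We now put $t-s=x\tau_p$ and let $t\to\infty$ at fixed $x$. Since $a<1/2$, we have $\delta^2\tau_p\to\infty$.

### 4.1. The excess energy

On the right of (12), the term $R(t,s)=O(\delta/\tau_p)$ is negligible against $\delta^2$. The integral is dominated by $t-u\ll\tau_p$, where $R$ has total weight $\chi_0$.

Microscopic time differences do not contribute to the integral in (13). Indeed, the violation of the FDT at fixed $\tau$ is $O(|\dot E|^{1/2})$, by the entropy production bound of [12]. By (H1), $|\dot E|\ll|\Delta|/\tau_p\ll|\Delta|\delta^2$, so this violation is negligible against the larger of $|\Delta|$ and $\delta^2$.

Inserting (8) into (12) and using (4), we find

$$
\frac{d}{dx}\int_0^xk(v)\,k(x-v)\,dv=X_0\,n(x)-\sigma,\qquad
n(x)=\frac{g(x)^2}{2}+\int_0^xg\,(k'-g')\,dv, \tag{17}
$$

where the finite constant $\sigma$ is defined by

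$$
\Delta\simeq\frac{T\sigma}{p(1-q)^3}\,\delta^2 . \tag{18}
$$

For $x\to0$, (17) reproduces (6). For $k=g$ it is Götze's equation for the $\beta$-relaxation [13]. An equation of the form (17) and the scaling (18) were stated in [6]. We need to know that $\sigma$ does not vanish, and this can be shown as follows.

By (H3), $g'\le k'\le0$. For $x<1$ we have $g>0$, so $n>0$. For $x>1$ we have $n'=gk'\ge0$. Thus $n$ is non-negative and not identically zero. The Laplace transform of (17) is

$$
y^2\,\tilde k(y)^2=X_0\,y\,\tilde n(y)-\sigma .
$$

By (9), $\tilde k(y)$ is positive at large $y$ and negative at small $y$. At a zero $y_0$ of $\tilde k$ we obtain $\sigma=X_0\,y_0\,\tilde n(y_0)>0$.

### 4.2. The flux law

By (4), $2-p(1-q)=q(2-X_0)>0$. The energy term of (14) is therefore $q(2-X_0)\,x\,\tau_p\dot E$, which is of order $\delta^2\tau_p/t_*$. Write $R=\beta X\partial_uC+W$. There are four other contributions.

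1. *The left side of (14).* It equals $(\partial_t+\partial_s)C+2(TR-\partial_sC)$. The first part is $O(\delta/t_*)$, negligible against the energy term. The second is $O(\delta/\tau_p)=o(\delta^3)$.

2. *The term $\beta X I[\partial_uC]$.* In (16), $\Psi=O(\delta^3C(t,0)^p)=o(\delta^3)$. Near $u=t$ the integral reduces to $\int\Omega(C_1,C(t,s))\,dC_1$, which does not depend on the shape of the fast relaxation. It cancels against its mirror image near $u=s$. The remainder is cubic in $\delta$ and vanishes for a stationary $C$. It is thus $O(\delta^3\tau_p/t_*)$, smaller than the energy term by a factor $\delta$.

3. *The part of $I[W]$ with $s-u>L\tau_p$, for large $L$.* Here $C_1-C_2=O(\tau/\tau_\alpha)=O(\delta)$. The two integrals in (15) differ by a time shift $\tau$. After one integration by parts in $u$, their difference is of order $\delta^3$ times the deviation of the FDR from $X$ in this range. This deviation vanishes when $t\to\infty$ and then $L\to\infty$.

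4. *The rest of $I[W]$.* The microscopic ends cancel as in item 2. Elsewhere we use (8), with $u=s-v\tau_p$ in the first integral of (15) and $u=t-v\tau_p$ in the second. Then $\Omega\simeq\frac12f'''(q)(C_1-C_2)^2$ and $W|du|=\beta\delta\,w(v)\,dv$, where $w=Xg'-k'$. This contribution is of order $\delta^3$.

Only item 4 can balance the energy term. Hence, for every $x>0$,

$$
\int_0^\infty w(v)\Big\{[g(v+x)-g(v)]^2-[g(|v-x|)-g(v)]^2\Big\}\,dv=\varphi\,x , \tag{19}
$$

where the finite constant $\varphi$ is defined by

$$
-\dot E\simeq\frac{f'''(q)}{2Tq(2-X_0)}\;\varphi\;\frac{\delta^3}{\tau_p}. \tag{20}
$$

The singularities of the integrand, $v^{-2a}$ and $|v-x|^{-2a}$, are integrable.

Equation (19) says that the same energy flux crosses every timescale of the plateau. It plays the part of Kolmogorov's four-fifths law in turbulence. Equation (20) is the relation needed to close the problem, provided that $\varphi\ne0$.

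## 5. Heat flow between the two temperatures

We now show that $\varphi$ has the sign of $1-X$ and is proportional to it near $T_c$. The method adapts the H-theorem for three-wave kinetic equations [14] and the variational principle of transport theory [15].

### 5.1. The spectral form of the flux law

Define an even function $S$ and an odd function $\theta$ by

$$
g(v)-g(v')=\int\frac{d\omega}{2\pi}\,S(\omega)(\cos\omega v-\cos\omega v'),\qquad
S(\omega)\,\theta(\omega)=2\int_0^\infty w(v)\sin\omega v\,dv . \tag{21}
$$

Thus $S$ is the power spectrum, and $X+\theta(\omega)/\omega$ is the FDR at frequency $\omega$. By (9), $S\simeq2B/\omega^2$ at small $\omega$. At large $\omega$, $S\propto|\omega|^{a-1}$ and $\theta\simeq(1-X)\,\omega$.

For $\omega_1+\omega_2+\omega_3=0$, put $[\psi]=\psi(\omega_1)+\psi(\omega_2)+\psi(\omega_3)$ and

$$
\mathcal D(\theta,\psi)=\int\frac{d\omega_1\,d\omega_2}{(2\pi)^2}\,S(\omega_1)S(\omega_2)S(\omega_3)\,[\theta]\,[\psi]. \tag{22}
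$$

The form $\mathcal D(\psi,\psi)$ is non-negative and vanishes only for $\psi\propto\omega$.

Take $\psi=\sin\omega x$. By symmetry, $[\theta]$ may be replaced by $3\theta(\omega_3)$, with principal values at zero frequency. Insert (21). Only the part of $\sin(\omega_3v)\,[\psi]$ that is even in both $\omega_1$ and $\omega_2$ survives, and this part is

$$
\frac12\prod_{i=1,2}[\cos\omega_i(v-x)-\cos\omega_iv]-\frac12\prod_{i=1,2}[\cos\omega_i(v+x)-\cos\omega_iv].
$$

The frequency integrals now factorize, and (19) gives $\mathcal D(\theta,\sin\omega x)=-3\varphi x$. By superposition,

$$
\mathcal D(\theta,\psi)=-3\varphi\,\psi'(0) \tag{23}
$$

for every smooth odd $\psi$ of compact support.

### 5.2. The two ends of the plateau

We wish to use $\theta$, minus its linear part at infinity, as a test function in (23). This requires its behaviour at both ends.

Suppose that $w\propto v^{-r}$ at large $v$. For $r<2$ the left side of (19) would grow in proportion to

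$$
4B^2\int_0^xv^{1-r}(x-v)\,dv=\frac{4B^2x^{3-r}}{(2-r)(3-r)},
$$

and for $r=2$ it would grow like $x\ln x$. Both contradict (19). Therefore $\int v|w|\,dv<\infty$, and $\theta=O(\omega^3)$ at small $\omega$.

Suppose next that $1-k'/g'\propto x^\nu$ at small $x$, with $0<\nu<1+3a$. Then $\theta-(1-X)\omega\propto\omega^{1-\nu}$ at large $\omega$. Choose $\psi=\omega^{\nu-3a}$ over many decades of high frequency, smoothly cut off outside them. The right side of (23) is zero. The left side grows with the number of decades, with a coefficient proportional to

$$
\int_0^1[y(1-y)]^{a-1}\,\big[y^{1-\nu}+(1-y)^{1-\nu}-1\big]\,\big[y^{\nu-3a}+(1-y)^{\nu-3a}-1\big]\,dy .
$$

This integral converges. It is positive, because both $1-\nu$ and $\nu-3a$ are less than one. The contradiction shows that $\nu\ge1+3a$. The limiting value is the exponent found by Horner in the driven problem [9].

### 5.3. The conductance

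The function $\psi_*=\omega-\theta/(1-X)$ is thus $\omega+O(\omega^3)$ at the origin and $O(\omega^{-3a})$ at infinity. Cutting it off at a frequency $\Lambda$ changes (23) by $O(\Lambda^{-1-3a})$, so it is an admissible test function.

Since $[\omega]=0$, equation (23) can be written as $\mathcal D(\psi_*,\psi)=3\varphi\,\psi'(0)/(1-X)$. Hence $\psi_*$ is orthogonal to all variations with zero slope at the origin, and

$$
\varphi=G\,(1-X),\qquad G=\tfrac13\,\mathcal D(\psi_*,\psi_*)=\tfrac13\min_{\psi'(0)=1,\ \psi(\infty)=0}\mathcal D(\psi,\psi). \tag{24}
$$

This is a Fourier law, because $1-X=(T_{\rm eff}-T)/T_{\rm eff}$.

Any trial function bounds the conductance $G$ from above. For a lower bound, consider $m(\Lambda)=2\Lambda^{-2}\int_0^\Lambda\psi\,d\omega$. It goes from $1$ at $\Lambda=0$ to $0$ at infinity, and

$$
m'(\Lambda)=-2\Lambda^{-3}\int_0^\Lambda\{\psi(\omega)+\psi(\Lambda-\omega)-\psi(\Lambda)\}\,d\omega .
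$$

Integration gives $1=2\iint_{\omega_1,\omega_2>0}(\omega_1+\omega_2)^{-3}[\psi]\,d\omega_1d\omega_2$. This quadrant is one of six equivalent sectors in (22), so the Cauchy–Schwarz inequality yields

$$
\frac1G\le8\pi^2\int_0^\infty\!\!\int_0^\infty\frac{d\omega_1\,d\omega_2}{(\omega_1+\omega_2)^6\,S(\omega_1)S(\omega_2)S(\omega_1+\omega_2)}<\infty . \tag{25}
$$

With $\Lambda=\omega_1+\omega_2$, the integral behaves as $\int\Lambda\,d\Lambda$ at small $\Lambda$ and as $\int\Lambda^{-2-3a}d\Lambda$ at large $\Lambda$. The timescales act as thermal resistances in series, and the largest resistance is at $\tau\sim\tau_p$.

When $X\to1$, $S$ becomes the spectrum of the equilibrium $\beta$-correlator [13], which is positive and has the same two asymptotic forms. Equations (24) and (25) show that $G$ remains finite and non-zero at $T_c$, where it is determined by equilibrium dynamics alone.

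## 6. The selection of the aging function

### 6.1. A closed equation for the energy

Insert the FDT for $C>q$ and the QFDT for $C<q$ into (3). Up to a relative error $O(\delta)$,

$$
E-E_{\rm eq}=\beta f(q)\,(1-X). \tag{26}
$$

Now combine (18), (20), (24) and (26), using $\delta^3/\tau_p=(\delta^2)^{1+\gamma}$. Together with (10), this gives equation (1), with

$$
A=\frac{T^2X_0\,G}{q^{p+1}(2-X_0)(1-q)^3}\left[\frac{p(1-q)^3}{T\sigma}\right]^{1+\gamma}>0 . \tag{27}
$$

Through (26), equation (1) is also a cooling law for the effective temperature, of the kind postulated by Tool [16].

Near $T_c$ the factor $1-X$ is itself small, so the estimates of section 4.2 must be checked again. The neglected terms due to the drift of the parameters remain small against the energy term. Those due to the violation of the FDT carry the same factor $1-X$ as the term we kept. Moreover, (10), (18), (20) and (24) give $\tau_\alpha/t_*=O(1-X)$. The aging regime is then nearly stationary, and the memory term $\Psi$ is exponentially small in $t_*/\tau_\alpha$.

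We must also check that a single value of $1-X$ describes the whole aging regime. On the scale $\tau_\alpha$, (14) is a linear equation for the FDR with a source of order $(1-X)\delta^2$. Its quadratic form is (22), with $p$ frequencies in place of three and with the spectrum of (7). The only null mode is a constant FDR. Variations of the FDR across the aging regime are therefore $o(1-X)$, and (1) and (26) hold throughout the critical region.

### 6.2. Quenches below $T_c$

Here $\epsilon=E_{\rm th}-E_{\rm eq}>0$, and (1) integrates at long times to $\Delta\simeq(\gamma A\epsilon t)^{-1/\gamma}$. Thus

$$
E-E_{\rm th}\propto t^{-2a/(1+a)},\qquad \tau_p\propto t^{1/(1+a)},\qquad \delta\propto t^{-a/(1+a)} . \tag{28}
$$

The FDR passes from $1$ to $X_0$ at $t-s\sim\tau_p$. The corner of the fluctuation-dissipation plot is rounded over a width $\delta$.

Equation (10) now gives $\tau_\alpha\simeq t/\kappa$, so aging is full:

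$$
C(t,s)\to q\left(\frac st\right)^{\kappa},\qquad
\frac1\kappa=\frac{p\,\gamma X_0(1-X_0)}{2(2-X_0)}\,\frac{G}{B\sigma}. \tag{29}
$$

The ratio $G/B\sigma$ is unchanged when the amplitude or the argument of $(g,k)$ is rescaled. Equations (17) and (19) contain the model only through $X_0$. If their solution is unique up to these rescalings, $p\kappa$ is therefore the same function of $X_0$ for all $p$. We have not found this function in closed form. By section 5.3 it diverges as $(T_c-T)^{-1}$.

### 6.3. Quenches to $T_c$ and above

At $T_c$ one has $a\simeq0.395$ and $\gamma\simeq1.765$ for every $p$. Since $E_{\rm th}=E_{\rm eq}$, equation (1) becomes $\dot\Delta=-A\Delta^{2+\gamma}$. Hence

$$
\Delta\propto T_{\rm eff}-T\propto t^{-2a/(1+3a)},\qquad \tau_p\propto t^{1/(1+3a)},\qquad \tau_\alpha\propto t^{\mu_c},\quad \mu_c=\frac{1+a}{1+3a}. \tag{30}
$$

The three exponents are $0.362$, $0.457$ and $0.638$. The stretched exponential $\ln h\propto t^{1-\mu}$ proposed in [6] is thus the asymptotic form at $T_c$, though not below it.

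Slightly above $T_c$, $E_{\rm eq}-E_{\rm th}\propto T-T_c$. Linearizing (1) about $E_{\rm eq}$ gives the equilibration time

$$
t_{\rm eq}=\frac{1}{A\,(E_{\rm eq}-E_{\rm th})^{1+\gamma}}\propto\frac{\tau_\alpha}{T-T_c}. \tag{31}
$$

The system must decorrelate a diverging number of times before its energy reaches equilibrium.

### 6.4. Apparent subaging

Slightly below $T_c$, define $y=\Delta/\epsilon$. Equation (1) gives $A\epsilon^{1+\gamma}t=\int_y^\infty dv\,v^{-1-\gamma}(1+v)^{-1}$. The effective aging exponent is then

$$
\mu_{\rm eff}=\frac{d\ln\tau_\alpha}{d\ln t}=\gamma\int_1^\infty\frac{1+y}{1+yr}\,\frac{dr}{r^{1+\gamma}} . \tag{32}
$$

This formula has no adjustable parameter. As the system ages, $y$ decreases and $\mu_{\rm eff}$ rises monotonically from $\mu_c$ to $1$. The crossover occurs at $t\sim(T_c-T)^{-1-\gamma}$, so a fit over a fixed time window shows more subaging the closer $T$ is to $T_c$.

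## 7. The numerical evidence

No new numerical work is reported here. The table compares (28) with published integrations of (2) for $p=3$ and $T=0.5$, where $a\simeq0.448$.

| Quantity | Prediction | Kim and Latz [5] | Andreanov and Lefèvre [6] |
|---|---|---|---|
| Growth exponent of $\tau_p$ | 0.691 | 0.68 | 0.66 |
| Decay exponent of $\delta$ | 0.309 | – | 0.3 |
| Aging exponent $\mu$ | 1 | 1 at the longest times | 0.96 |

At $T=0.61$, just below $T_c\simeq0.612$, Kim and Latz found $\mu\simeq0.81$. They observed that this effective value grows with the waiting time and on cooling, as (32) requires.

Andreanov and Lefèvre found that their fitted $\zeta$ decreases with temperature, whereas $1/(1+a)$ increases. This is also explained. By (10) the effective exponent is $\mu_{\rm eff}/(1+a)$, which drops near $T_c$.

As $T\to0$, $a\to1/2$ and (28) tends to $\tau_p\propto t^{2/3}$ and $\Delta\propto t^{-2/3}$. These are the values observed at zero temperature [6, 17]. Our derivation does not cover $T=0$ itself, where the time derivatives in (12) and (14) cannot be neglected.

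## 8. Conclusions

The aging function of the $p$-spin model is selected by an energy balance. A plateau of width $\delta$ corresponds to an excess energy of order $\delta^2$, and it transmits a heat flux of order $(1-X)\delta^3/\tau_p$. Below $T_c$ the ratio of the two is of order $\tau_\alpha$, which gives full aging. At $T_c$ the temperature difference that drives the flux also vanishes, and subaging results.

Equations (12), (14) and (16) are exact. The long-time laws rest on (H1)–(H3); we have not proved that the solution of (2) converges to the assumed scaling form. Within that form no exponent is left free, and the two coefficients that close the problem are shown to be non-zero. Equations (30)–(32) offer the most direct tests.

For mixed models the manipulations of section 3 still apply, but the energy is no longer tied to the spherical multiplier. One further relation is needed there, and the exponents may differ.

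## 9. List of abbreviations

- **FDR** Fluctuation-dissipation ratio
- **FDT** Fluctuation-dissipation theorem
- **QFDT** Quasi-fluctuation-dissipation theorem
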